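\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\Cc}{\mathcal{C}_c}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Borel and topological amenability]{Borel amenability implies topological amenability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Renault's theorem that Borel amenability, topological amenability and the existence of a topological invariant mean are equivalent for a $\sigma$-compact locally compact groupoid with a continuous Haar system. The groupoid need not be Hausdorff or second countable.
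\end{abstract}

\maketitle

\section{Introduction}

Topological amenability, introduced by J.~Renault in \cite{ren80} and developed in \cite{adr}, asks for continuous densities on the fibers of a locally compact groupoid which are almost invariant, uniformly on compact sets. It is the hypothesis under which J.-L.~Tu proves the Baum--Connes conjecture in \cite{tu99}. Borel amenability, which comes from the work of S.~Jackson, A.~S.~Kechris and A.~Louveau \cite{jkl} on countable equivalence relations, asks only for Borel families of measures and for pointwise convergence. Renault proved in \cite[Theorem 2.14]{ren15} that, for a $\sigma$-compact locally compact groupoid $G$ with a continuous Haar system, both properties are equivalent to the existence of a topological invariant mean. We give a simpler proof of this theorem, in the same generality.

Renault goes from Borel to topological amenability through the bidual of a Banach space $\E$ of functions on $G$. He uses a description of $\E^*$ as a space of measures, a density theorem for the positive part of the unit ball of $\E^{**}$, two theorems of Buck on the strict topology, and a separation argument in a product of locally convex spaces. The resulting functions are almost invariant under convolution, and a further series of estimates gives uniform almost invariance on compact sets. For actions of discrete groups there is a well-known direct argument, in the tradition of M.~M.~Day \cite{day}, which combines approximation in measure with the Hahn--Banach theorem; see \cite[Theorem A.3.1]{fksv} and the proof of \cite[Proposition 5.2.1]{bo}. J.~Kranz \cite{kranz}, who has recently shown that measurewise amenability implies topological amenability, points out that a convexity argument is available for Hausdorff groupoids. To cover the non-Hausdorff case, however, he constructs an invariant mean and quotes Renault's theorem. A.~Buss and D.~Mart\'{\i}nez \cite[Theorem 5.11]{bm} treat non-Hausdorff \'etale groupoids, with a variant of the Borel notion.

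We show that the direct argument can be made to work in general, thanks to two observations. First, the defect of invariance of a continuous density is an upper semi-continuous function of the arrow, and separation requires no more. If $G$ is not topologically amenable, there is thus one probability measure against which every continuous density has a large defect. Second, all the translates of a suitable family of probability densities can be approximated by countably many continuous densities. This encodes a Borel family of measures by scalar functions on the unit space, which is Hausdorff, and these are approximated by continuous functions in the usual way. The invariant mean is then no longer an intermediate step. To close the circle of implications we only have to extract from it a sequence which is almost invariant \emph{pointwise}, and the second observation does this too. None of the tools from Renault's proof listed above is needed, except for the Hahn--Banach theorem in Banach spaces, and no result on amenability is quoted in the proof. The theorem is proved in Section 2. Section 3 contains an example concerning the definition and an application to measurewise amenability.

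Our conventions are those of \cite{ren15}. Compact spaces need not be Hausdorff, and a space is locally compact if each point has a compact Hausdorff neighborhood. Throughout, $G$ is a $\sigma$-compact locally compact groupoid whose unit space $X=G^{(0)}$ is Hausdorff and whose range and source maps $r,s$ are open. Then $X$ and the fibers $G^x=r^{-1}(x)$ are locally compact and Hausdorff \cite{tu04}. The space $\Cc(G)$ is spanned by the functions of $C_c(U)$, extended by zero, where $U$ runs over the open Hausdorff subsets of $G$. It is stable under multiplication by $b\circ r$ for $b\in C(X)$. We fix a continuous Haar system, that is, Radon measures $\lambda^x$ of full support on $G^x$ such that $\gamma\lambda^{s(\gamma)}=\lambda^{r(\gamma)}$ and such that $\lambda(f):x\mapsto\int f\,d\lambda^x$ is continuous for $f\in\Cc(G)$. We write $f^x$ for the restriction of $f$ to $G^x$. Three elementary facts will be used.

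(A) If $f\in\Cc(G)$, then $f^x\in C_c(G^x)$. Conversely, every $\xi\in C_c(G^x)^+$ extends to an element of $\Cc(G)^+$. Indeed, a partition of unity on $G^x$ reduces this to the case where $\xi$ is supported in an open Hausdorff set $U$, and Tietze's theorem applies in $U$.

(B) If $C\subset G$ is compact, then $\sup_x\lambda^x(C\cap G^x)<\infty$, since ${\bf 1}_C$ is majorized by an element of $\Cc(G)$.

(C) If $F\ge0$ is Borel on $G$, then $\lambda(F)$ is Borel. Indeed, let $u\in C_c(U)^+$. The function $\lambda({\bf 1}_Vu)$ is a supremum of continuous functions when $V$ is open, hence it is Borel for every Borel set $V$ by the monotone class theorem; and countably many sets $\{u>0\}$ cover $G$. This argument does not use the invariance or the support of $\lambda$.

\section{From Borel to topological amenability}

We begin with the definitions, written in terms of a single quantity. We denote by $\|\cdot\|_1$ the total variation norm and we view $L^1(G^x,\lambda^x)$ as a space of measures on $G^x$. An arrow $\gamma$ carries measures on $G^{s(\gamma)}$ isometrically to measures on $G^{r(\gamma)}$; on densities, $(\gamma\xi)(\eta)=\xi(\gamma^{-1}\eta)$.

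\begin{definition}
A \emph{system} is a family $m=(m^x)_{x\in X}$, where $m^x$ is a positive measure on $G^x$ of mass at most one. It is \emph{Borel} if $x\mapsto m^x(B\cap G^x)$ is Borel for every Borel set $B\subset G$. Its \emph{defect} is the function
$$\Delta m(\gamma)=\|\gamma m^{s(\gamma)}-m^{r(\gamma)}\|_1+1-\|m^{r(\gamma)}\|_1\qquad(\gamma\in G).$$
\end{definition}

The defect takes its values in $[0,3]$ and is convex in $m$. For any two systems,
\begin{equation}\label{lip}
|\Delta m(\gamma)-\Delta q(\gamma)|\le\|m^{s(\gamma)}-q^{s(\gamma)}\|_1+2\|m^{r(\gamma)}-q^{r(\gamma)}\|_1 .
\end{equation}
We regard as systems the elements of the convex set
$$\Lambda=\{g\in\Cc(G): g\ge0,\ \lambda(g)\le1\}.$$

\begin{definition}\label{amenable}
A \emph{Borel approximate invariant mean} is a sequence $(m_n)$ of Borel systems such that $\Delta m_n\to0$ pointwise on $G$. A \emph{topological approximate invariant mean} is a sequence $(g_n)$ in $\Lambda$ such that $\Delta g_n\to0$ uniformly on compact subsets of $G$. The groupoid is \emph{Borel amenable} [resp. \emph{topologically amenable}] if it has the former [resp. the latter].
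\end{definition}

These are Definitions 2.1 and 2.7 of \cite{ren15}, and the second is the form in which Theorem 2.14 is proved there. The variant with continuous families of measures in place of densities is discussed in Section~\ref{measures}.

Let $\E$ be the completion of $\Cc(G)$ for the norm $\|g\|=\sup_x\|g^x\|_1$. For $\xi\in L^1(G^x,\lambda^x)$ and $g\in\Cc(G)$, put
$$(\xi*g)(\zeta)=\int\xi(\eta)g(\eta^{-1}\zeta)\,d\lambda^x(\eta)\qquad(\zeta\in G^x).$$
By Fubini's theorem and left invariance,
\begin{equation}\label{conv}
\|\xi*g\|_1\le\|\xi\|_1\|g\|,\qquad (\gamma\xi)*g=\gamma(\xi*g)\quad\text{if }s(\gamma)=x.
\end{equation}
The usual convolution product of $\Cc(G)$ is given by $(f*g)^x=f^x*g$. Thus each $f\in\Cc(G)$ defines a bounded operator on $\E$,
$$T_fg=f*g-(\lambda(f)\circ r)\,g .$$
A Radon probability measure $\mu$ on $X$ defines $\mu\circ\lambda\in\E^*$ by $g\mapsto\int\lambda(g)\,d\mu$.

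\begin{definition}[{\cite[Definition 3.3.4]{adr}}]\label{mean}
A \emph{topological invariant mean} is an element $M\in\E^{**}$ such that
\begin{itemize}
\item[(a)] $\|M\|\le1$, and $M(\phi)\ge0$ if $\phi\in\E^*$ is non-negative on $\Cc(G)^+$;
\item[(b)] $M(\mu\circ\lambda)=1$ for every Radon probability measure $\mu$ on $X$;
\item[(c)] $T_f^{**}M=0$, that is, $f*M=(\lambda(f)\circ r)M$, for every $f\in\Cc(G)$.
\end{itemize}
\end{definition}

We need three lemmas. The first is a form of \cite[Lemma 1.4]{ks}; when $G$ is Hausdorff, it is the standard fact that the function in question is continuous. We include a proof, which uses limit sets of nets as in the Fell compactification (see \cite{tim}).

\begin{lemma}\label{usc}
For $f,g\in\Cc(G)$, the function $\gamma\mapsto\|\gamma f^{s(\gamma)}-g^{r(\gamma)}\|_1$ is upper semi-continuous on $G$.
\end{lemma}

\begin{proof}
Let $(\eta_i)$ be a universal net in $G$ and let $S$ be the set of its limits. Then
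\begin{equation}\label{limit}
\lim_i u(\eta_i)=\sum_{\eta\in S}u(\eta)\qquad\text{for all }u\in\Cc(G).
\end{equation}
By linearity we may assume that $u\in C_c(U)$ with $U$ open and Hausdorff. Either $S\cap U$ is a single point, and \eqref{limit} follows from continuity, or it is empty, and the net eventually leaves the compact support of $u$.

Now let $\gamma_i\to\gamma$. By (A), there is $h\in\Cc(G)^+$ which extends $|\gamma f^{s(\gamma)}-g^{r(\gamma)}|$. Define on $G^{r(\gamma_i)}$ the function
$$w_i(\eta)=|f(\gamma_i^{-1}\eta)-g(\eta)|-h(\eta).$$
As $\lambda(h)$ is continuous, it suffices to show that $\limsup\int w_i\,d\lambda^{r(\gamma_i)}\le0$. By (B), the sets $\{w_i>0\}$ have uniformly bounded measure, so it suffices to show that $\limsup_i\sup w_i\le0$. Otherwise, after passing to a subnet, we have $w_i(\eta_i)\ge\delta>0$ for some $\eta_i\in G^{r(\gamma_i)}$, and we may assume that $(\gamma_i,\eta_i)$ is universal. The set $S$ of limits of $(\eta_i)$ lies in $G^{r(\gamma)}$, and the set of limits of $(\gamma_i^{-1}\eta_i)$ is $\gamma^{-1}S$. Then \eqref{limit} gives the contradiction
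\[
\lim_iw_i(\eta_i)=\Big|\sum_{\eta\in S}\big(f(\gamma^{-1}\eta)-g(\eta)\big)\Big|-\sum_{\eta\in S}\big|f(\gamma^{-1}\eta)-g(\eta)\big|\le0.\qedhere
\]
\end{proof}

\begin{lemma}\label{countable}
There exist probability densities $e^x\in L^1(G^x,\lambda^x)$, $x\in X$, and a sequence $(p_k)$ in $\Lambda$ such that the functions
$$d_k(\gamma)=\|\gamma e^{s(\gamma)}-p_k^{r(\gamma)}\|_1$$
are Borel and $\inf_kd_k(\gamma)=0$ for every $\gamma\in G$.
\end{lemma}

\begin{proof}
If $f\in\Cc(G)^+$, then $f/\max(1,\lambda(f)\circ r)$ belongs to $\Lambda$ and has mass one over the open set $\{\lambda(f)>1\}$. By $\sigma$-compactness, there are therefore $e_j\in\Lambda$, $j\ge1$, such that the sets $\{\lambda(e_j)=1\}$ cover $X$. Put $e^x=e_j^x$, where $j$ is the first index such that $\lambda(e_j)(x)=1$.

By (A) and the same normalization, each translate $\gamma e_j^{s(\gamma)}$ is the restriction of an element of $\Lambda$. Hence, for fixed $j,l\ge1$, the sets
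$$\{\gamma\in G:\|\gamma e_j^{s(\gamma)}-p^{r(\gamma)}\|_1<1/l\},\qquad p\in\Lambda,$$
cover $G$. They are open by Lemma~\ref{usc}, so countably many of them suffice. Let $(p_k)$ enumerate the functions $p$ so obtained for all $j$ and $l$. Then $\inf_kd_k=0$. Each $d_k$ is Borel, being upper semi-continuous on each piece of a countable Borel partition of $G$.
\end{proof}

The third lemma is an instance of the minimax principle \cite{fan}.

\begin{lemma}\label{minimax}
Let $K\subset G$ be compact and let $\epsilon>0$. Assume that $\sup_K\Delta g\ge\epsilon$ for all $g\in\Lambda$. Then there is a Borel probability measure $\nu$ on $G$, whose images $r_*\nu$ and $s_*\nu$ are Radon measures, such that $\int\Delta g\,d\nu\ge\epsilon$ for all $g\in\Lambda$.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many compact Hausdorff sets. Let $Z$ be their disjoint union and let $\pi:Z\to G$ be the natural map. In $C(Z,\mathbf R)$, the convex set
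$$A=\{u: u\ge(\Delta g)\circ\pi\text{ for some }g\in\Lambda\}$$
does not meet the open convex set $O=\{u:\max u<\epsilon\}$. Choose a non-zero continuous linear form $\phi$ with $\sup_O\phi\le\inf_A\phi$. Being bounded above on $O$, it is positive, so we may assume that it is given by a Radon probability measure $\nu_0$. Then $\inf_A\phi\ge\epsilon$. By Lemma~\ref{usc}, $(\Delta g)\circ\pi$ is upper semi-continuous, hence its integral is the infimum of the integrals of its continuous majorants. Take $\nu=\pi_*\nu_0$.
\end{proof}

\begin{theorem}[Renault]\label{main}
For a $\sigma$-compact locally compact groupoid $G$ with a continuous Haar system, the following are equivalent:
\begin{enumerate}
\item $G$ has a Borel approximate invariant mean;
\item $G$ has a topological invariant mean;
\item $G$ has a topological approximate invariant mean.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove ${\rm(i)}\Rightarrow{\rm(iii)}\Rightarrow{\rm(ii)}\Rightarrow{\rm(i)}$. Let $e$, $p_k$ and $d_k$ be as in Lemma~\ref{countable}.

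\medskip
${\rm(i)}\Rightarrow{\rm(iii)}$. Suppose that (iii) fails. Since $G$ has an increasing sequence of compact subsets whose interiors cover it, the hypothesis of Lemma~\ref{minimax} holds for some $K$ and $\epsilon$. Let $\nu$ be the resulting measure, and put $\mu=(r_*\nu+s_*\nu)/2$ and $\delta=\epsilon/4$. Let $B_k$ be the set of $\gamma$ for which $k$ is the first index with $d_k(\gamma)<\delta$. These sets form a Borel partition of $G$. To a Borel system $m$ we associate the system
$$q^x=\sum_ka_k(x)\,p_k^x,\qquad\text{where }a_k(x)=m^x(B_k\cap G^x).$$
We claim that $\Delta q$ is $\nu$-measurable and that
\begin{equation}\label{claim}
\Delta q\le\Delta m+3\delta,\qquad\int\Delta q\,d\nu\ge\epsilon .
\end{equation}

For the first inequality, we compare $q$ with the usual regularization of $m$ (cf. \cite[Proposition 2.4]{ren15}),
$$\tilde m^x=\int\eta e^{s(\eta)}\,dm^x(\eta)\in L^1(G^x,\lambda^x).$$
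This is a Bochner integral: by Lemma~\ref{countable}, the integrand is a uniform limit of Borel maps with countably many values. The density $\tilde m^x$ is non-negative and has the same mass as $m^x$, and
$$\gamma\tilde m^{s(\gamma)}-\tilde m^{r(\gamma)}=\int\eta e^{s(\eta)}\,d(\gamma m^{s(\gamma)}-m^{r(\gamma)})(\eta).$$
Hence $\Delta\tilde m\le\Delta m$. Moreover $\|q^x-\tilde m^x\|_1\le\delta$ by the choice of the $B_k$, so \eqref{lip} gives $\Delta q\le\Delta m+3\delta$.

For the second, note that the $a_k$ are non-negative Borel functions with $\sum_ka_k\le1$. Since $\mu$ is Radon, for each $j\ge1$ there are $b_{j,k}\in C_c(X)^+$, zero for all but finitely many $k$, such that $\sum_k\int|a_k-b_{j,k}|\,d\mu\le2^{-j}$. Define $g_j\in\Lambda$ by
$$g_j^x=\frac{\sum_kb_{j,k}(x)\,p_k^x}{\max\big(1,\sum_kb_{j,k}(x)\big)}.$$
For $\mu$-almost every $x$ we have $\sum_k|a_k(x)-b_{j,k}(x)|\to0$, so the denominator tends to $1$ and $\|g_j^x-q^x\|_1\to0$. By \eqref{lip} and the definition of $\mu$, it follows that $\Delta g_j\to\Delta q$ $\nu$-almost everywhere. Thus $\Delta q$ is $\nu$-measurable and, by dominated convergence, $\int\Delta q\,d\nu=\lim_j\int\Delta g_j\,d\nu\ge\epsilon$. This proves the claim.

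If $(m_n)$ were a Borel approximate invariant mean, with associated systems $q_n$, then \eqref{claim} and Fatou's lemma would give
\begin{equation}\label{fatou}
\epsilon\le\limsup_n\int\Delta q_n\,d\nu\le\int\limsup_n\Delta q_n\,d\nu\le3\delta<\epsilon .
\end{equation}
Therefore (i) fails.

\medskip
${\rm(iii)}\Rightarrow{\rm(ii)}$. Let $(g_n)$ be a topological approximate invariant mean and let $M$ be one of its weak* cluster points in $\E^{**}$. Condition (a) is clear, and (b) follows by dominated convergence. If $f\in\Cc(G)$ vanishes outside the compact set $C$, then $\|T_fg_n\|\le\|f\|\sup_C\Delta g_n\to0$, which gives (c).

\medskip
${\rm(ii)}\Rightarrow{\rm(i)}$. Let $M$ be a topological invariant mean, and write $X$ as the union of an increasing sequence of compact sets $L_n$. Fix $n$, and consider the bounded operator
$$T:\E\to C(L_n)\oplus\E^n,\qquad Tg=\big(\lambda(g)|_{L_n},T_{p_1}g,\dots,T_{p_n}g\big),$$
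and the vector $v=(1,0,\dots,0)$. By (b), (c) and the Riesz representation theorem, $\phi(v)=M(\phi\circ T)$ for every continuous linear form $\phi$ on $C(L_n)\oplus\E^n$. Hence $|\phi(v)|\le\|\phi\circ T\|$. By the Hahn--Banach theorem, $v$ lies in the norm closure of the balanced convex set $\{Tg:g\in\Cc(G),\ \|g\|\le1\}$. We thus obtain a sequence $(g_n)$ in $\Cc(G)$ such that
$$\|g_n\|\le1,\qquad\lambda(g_n)\to1\text{ pointwise},\qquad\|T_{p_k}g_n\|\to0\text{ for all }k.$$

Let $x\in X$. By \eqref{conv}, the operators $\xi\mapsto\xi*g_n-(\int\xi\,d\lambda^x)\,g_n^x$ on $L^1(G^x,\lambda^x)$ have norm at most $2$. They tend to zero at each $p_k^x$, hence, by Lemma~\ref{countable}, at $\gamma e^{s(\gamma)}$ for each $\gamma\in G^x$. In other words,
$$\|\gamma(e^{s(\gamma)}*g_n)-g_n^{r(\gamma)}\|_1\to0\qquad\text{for all }\gamma\in G.$$
Applying this to $\gamma$ and to the unit $s(\gamma)$, we get $\|\gamma g_n^{s(\gamma)}-g_n^{r(\gamma)}\|_1\to0$. The systems $m_n^x=|g_n^x|\lambda^x$ are Borel by (C), and
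$$\Delta m_n(\gamma)\le\|\gamma g_n^{s(\gamma)}-g_n^{r(\gamma)}\|_1+1-|\lambda(g_n)(r(\gamma))|\to0 .$$
They form a Borel approximate invariant mean.
\end{proof}

\begin{corollary}
Borel amenability and topological amenability coincide for $\sigma$-compact locally compact groupoids with a continuous Haar system.
\end{corollary}

\begin{remark}
The corollary uses only the implication ${\rm(i)}\Rightarrow{\rm(iii)}$, its converse being immediate from (C). The last step of ${\rm(ii)}\Rightarrow{\rm(i)}$ is modelled on the classical proof that a topologically invariant mean on a locally compact group is invariant. The positivity of $M$ is never used.
\end{remark}

\section{An example and an application}

\subsection{Continuous systems of measures}\label{measures}

Call a system $m$ of Radon measures \emph{continuous} if $x\mapsto\int f\,dm^x$ is continuous for all $f\in\Cc(G)$. Definition 2.6 of \cite{ren15} asks for continuous systems $m_n$ with $\Delta m_n\to0$ uniformly on compact sets. Continuous systems are Borel by the proof of (C), so this condition implies those of Theorem~\ref{main}. If $G$ is Hausdorff, the elements of $\Lambda$ are continuous systems, and the condition is equivalent to those of the theorem.

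Buss and Mart\'{\i}nez have observed that this equivalence fails for non-Hausdorff groupoids \cite[Example 5.8]{bm}, so that topological amenability has to be understood as in Definition~\ref{amenable}. Here is a small example. Let $G=[0,1]\cup\{\sigma\}$ be the interval with its origin doubled, viewed as a bundle of groups with fiber $\{0,\sigma\}\simeq\mathbf Z/2\mathbf Z$ over $0$ and trivial fibers elsewhere, and equipped with counting measures. The sets $U=[0,1]$ and $V=\{\sigma\}\cup(0,1]$ are compact, open and Hausdorff, and $g=({\bf 1}_U+{\bf 1}_V)/2\in\Lambda$ has defect zero. On the other hand, testing a continuous system $m$ against ${\bf 1}_U$ and ${\bf 1}_V$ gives
$$m^0(\{0\})=\lim_{t\downarrow0}\|m^t\|_1=m^0(\{\sigma\}).$$
This limit is therefore at most $1/2$, and $\sup_G\Delta m\ge1/2$.

\subsection{Measurewise amenability}

In the proof of ${\rm(i)}\Rightarrow{\rm(iii)}$, the sequence $(m_n)$ appears only after $\mu$ has been chosen, and \eqref{fatou} needs convergence only $\nu$-almost everywhere. We have therefore proved the following.

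\begin{proposition}\label{ae}
Assume that for every Radon probability measure $\mu$ on $X$ there are a $\mu$-conull set $X_\mu$ and Borel systems $m_n$ such that $\Delta m_n\to0$ pointwise on $r^{-1}(X_\mu)$. Then $G$ is topologically amenable.
\end{proposition}

This shortens the proof of the main theorem of \cite{kranz}. Suppose that $G$ is measurewise amenable in the sense of that paper, and let $\mu$ be a Radon probability measure on $X$. Kranz's averaging lemma \cite[Lemma 3.2]{kranz} provides non-negative Borel functions $h_n$ such that $\lambda(h_n)\le1$, $\int\lambda(h_n)\,d\mu\to1$, and $\|\gamma h_n^{s(\gamma)}-h_n^{r(\gamma)}\|_1\to0$ whenever $r(\gamma)$ belongs to a certain $\mu$-conull set. Along a subsequence, $\lambda(h_n)\to1$ almost everywhere. Proposition~\ref{ae}, applied to $m_n^x=h_n^x\lambda^x$, shows that $G$ is topologically amenable, without recourse to invariant means.

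\end{document}
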